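\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\par\noindent\textit{Proof of Claim~\theclaim.}}%
{\hfill$\triangleleft$\par\medskip}

\newcommand{\mcr}{\overline{\mathrm{mcr}}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of Drawing Graphs with Many Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every graph has a straight-line drawing in which at least a third of its
pairs of independent edges cross. The largest number of crossings in a
straight-line drawing of a graph $G$ is its \emph{maximum rectilinear
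crossing number} $\mcr(G)$. Computing this number is \NP-hard. It has been
open whether the decision problem lies in \NP, whether it is \ER-complete,
and whether it is hard for planar graphs. We prove the following.
\begin{itemize}
\item Deciding whether $\mcr(G)\ge k$ is \ER-complete, even for connected
  planar graphs of maximum degree~$6$ and treewidth at most~$3$.
\item For these graphs and every fixed $\eps>0$, it is \ER-hard to
  approximate $\mcr(G)$ with additive error less than
  $\frac12|E(G)|^{2-\eps}$. In contrast, an error of $\eps|E(G)|^2$ can be
  achieved in polynomial time for all planar graphs of bounded degree.
\item There are such graphs, with $\nu$ vertices, for which every optimal
  drawing on the integer grid has a coordinate with
  $2^{\Omega(\nu^{1/9})}$ bits.
\end{itemize}
\end{abstract}

\section{Introduction}

If the vertices of a graph are placed on a circle in random order and the
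edges are drawn straight, then any two independent edges cross with
probability $1/3$. Suppose that we want as many crossings as possible and may
put the vertices anywhere in the plane. How hard is it to do this optimally?

Throughout the paper, a \emph{drawing} maps the vertices to distinct points of
$\mathbb{R}^2$, no three of them collinear, and the edges to line segments. A
\emph{crossing} is a pair of independent edges whose segments meet. The
\emph{maximum rectilinear crossing number} $\mcr(G)$ is the largest number of
crossings in a drawing of~$G$. For example, a cycle of odd length $N$ can be
drawn as a star polygon in which all $N(N-3)/2$ independent pairs cross; see
Fig.~\ref{fig:star}.

This parameter has been studied since the 1970s; see the survey of
Schaefer~\cite{survey}. Woodall~\cite{woodall} described the drawings in which
all independent pairs cross, and Furry and Kleitman~\cite{fk} determined the
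parameter for cycles. Recent work concerns, for instance,
hypercubes~\cite{aflv}. Verbitsky~\cite{verbitsky} studied it for planar
graphs under the name \emph{obfuscation complexity} and gave a
$1/3$-approximation algorithm. Alpert, Feder, and Harborth~\cite{afh}
conjectured that the maximum is always attained with the vertices in convex
position. This would have placed the problem ``$\mcr(G)\ge k$?'' in~\NP.

Bald, Johnson, and Liu~\cite{bjl} proved that the problem is \NP-hard. Chimani
et al.~\cite{chimani} showed that it is also hard to approximate, and they
refuted the conjecture. They left open whether the problem is in \NP{} and
what its complexity is on planar graphs. Both hardness proofs start from
\textsc{Max-Cut}, which is easy on planar graphs and on graphs of bounded
treewidth.

The natural upper bound for the problem is the class \ER{} of problems that
reduce in polynomial time to deciding existential sentences over the reals. It
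satisfies $\NP\subseteq\ER\subseteq\mathrm{PSPACE}$. \emph{Minimizing} the
number of crossings is \ER-complete by a reduction of
Bienstock~\cite{bienstock}. The status of the maximization problem is listed
as open in the compendium of Schaefer, Cardinal, and
Miltzow~\cite[CG-Open6]{compendium}.

Our approach comes from the work of Chaplick et al.~\cite{chaplick} on
covering crossing-free drawings by few lines. Building on Durocher et
al.~\cite{durocher}, they prove \ER-hardness by choosing a budget that can
only just be met. A count then shows that the lines of any solution form a
simple arrangement of a prescribed type. On the algorithmic side, they shrink
the instance to a kernel and pass the kernel to Renegar's decision procedure.
We carry both ideas over to crossing maximization, with the following results.

\subparagraph*{The complexity of the maximum rectilinear crossing number.}
In Section~\ref{sec:hard} we show that ``$\mcr(G)\ge k$?'' is \ER-complete,
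even for connected planar graphs of maximum degree~$6$ and treewidth at
most~$3$. Hence the problem is not in \NP{} unless $\NP=\ER$. To our
knowledge, not even \NP-hardness was known for planar graphs or for graphs of
bounded treewidth.

The difficulty is that all crossings count in our favor, so we cannot keep two
edges apart by penalizing their crossing. As in~\cite{bjl,chimani}, we use the
fact that the line through an edge cuts the vertex set in two. In particular,
no edge crosses all edges of an odd cycle, and this bound serves as our
budget. We show that two odd cycles of equal length that meet the bound are
aligned vertex by vertex, although no edge joins them (Lemma~\ref{lem:align}).
Thus information can be passed through the drawing rather than through the
graph. This is what allows the graph to be planar and of small treewidth.

\subparagraph*{Approximation.}
Our reduction has an additive gap of $|E(G)|^{2-\eps}$. In
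Section~\ref{sec:approx} we show that, for planar graphs of bounded degree,
the gap cannot be raised to $\eps|E(G)|^2$ unless $\mathrm{P}=\ER$. These
graphs admit an approximation scheme that solves a kernel of constant size
exactly.

\subparagraph*{Coordinates of optimal drawings.}
An optimal drawing can always be chosen with integer coordinates. In
Section~\ref{sec:grid} we show that it may be impossible to write one down in
polynomial space.

\medskip
By the \emph{sides} of an edge in a drawing we mean the two open half-planes
bounded by its supporting line. The \emph{angle} of a drawn cycle at a vertex
$y$ is the open convex sector with apex $y$ that is spanned by the two edges
at~$y$.

\section{Computational Hardness of the Maximum Rectilinear Crossing Number}
\label{sec:hard}

A \emph{simple arrangement of pseudolines} is a set $\A$ of $n\ge3$ graphs of
continuous functions $\mathbb{R}\to\mathbb{R}$ such that any two meet exactly
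once, crossing there, and no three share a point. It is \emph{stretchable} if
it is isomorphic to an arrangement of lines, that is, if some homeomorphism of
the plane maps it to one. Deciding whether a given simple arrangement is
stretchable is \ER-hard~\cite{mnev,shor}; see also~\cite{matousek}.

We number the pseudolines so that their ends appear in the counterclockwise
order $p_1,\dots,p_n,q_1,\dots,q_n$ on a large circle, where $p_i$ and $q_i$
belong to pseudoline~$i$. The \emph{positive side} of pseudoline $i$ is the
one that contains the counterclockwise arc from $p_i$ to~$q_i$. Every face of
$\A$ thus has a sign vector in $\{+,-\}^n$. We use the standard facts that
$\A$ has $1+n+\binom n2$ faces, that their sign vectors are distinct, and that
the set of these vectors determines $\A$ up to isomorphism~\cite{blswz}.

A \emph{demand} is the restriction of the sign vector of a face to three of
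the pseudolines. Consider lines $\ell_1,\dots,\ell_n$, each with a designated
positive side. They \emph{meet} a demand if the three open half-planes that it
prescribes have a common point.

\begin{lemma}\label{lem:count}
If the lines $\ell_1,\dots,\ell_n$ meet all demands of $\A$, then they form an
arrangement isomorphic to~$\A$.
\end{lemma}

\begin{proof}
The sign vector of a face of $\A$ prescribes $n$ open half-planes. Any three
of them intersect, so all of them do by Helly's theorem. Hence each of the
$1+n+\binom n2$ sign vectors of $\A$ belongs to a face of the lines. But $n$
lines have at most that many faces, with equality only for simple
arrangements. So the lines form a simple arrangement with the same sign
vectors as~$\A$.
\end{proof}

Next we look at odd cycles in a drawing. If an edge $e$ crosses an edge $f$,
then the ends of $f$ lie on different sides of~$e$. Hence $e$ cannot cross all
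edges of an odd cycle~$Z$. We call $e$ \emph{tight for} $Z$ if it crosses all
edges of $Z$ but one, say~$f$. In this case no end of $e$ is a vertex of $Z$,
the vertices of the path $Z-f$ alternate between the two sides of $e$, and
both ends of $f$ lie on the same side.

\begin{lemma}\label{lem:align}
Let $C$ and $R$ be cycles of the same odd length in a drawing, and let every
edge of $C$ be tight for~$R$. For an edge $e$ of $C$, let $\varphi(e)$ be the
edge of $R$ that $e$ does not cross. Then the following hold.
\begin{enumerate}
\item[(a)] The edge $\varphi(e)$ lies on the same side of $e$ as the two edges
  of $C$ that are adjacent to~$e$.
\item[(b)] The angle of $C$ at each vertex $y$ contains exactly one vertex
  $\varphi(y)$ of $R$, and $\varphi$ is an isomorphism from $C$ to~$R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C$ is odd, every edge of $R$ misses some edge of~$C$. So $\varphi$ is
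surjective on edges, and therefore bijective.

Let $e$ and $e'$ be the edges of $C$ at a vertex~$y$. The edge $\varphi(e)$
lies on one side of $e$, and it crosses $e'$ because
$\varphi(e)\ne\varphi(e')$. Hence it lies on the same side of $e$ as~$e'$.
This proves~(a). It also shows that exactly one end of $\varphi(e)$ lies in
the angle at~$y$.

Every edge of $R$ other than $\varphi(e)$ and $\varphi(e')$ crosses both $e$
and $e'$. It therefore enters and leaves the angle at $y$, and has no end
in it. Thus the angle contains exactly one vertex $\varphi(y)$ of $R$, and the
two edges of $R$ at this vertex are $\varphi(e)$ and~$\varphi(e')$. As
$\varphi$ is a bijection on edges, distinct vertices of $C$ have distinct
images, and incidences are preserved. This proves~(b).
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=2]
  \draw[gray!50] (0,0) circle (1);
  \foreach \j in {0,...,6} {
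    \pgfmathsetmacro{\a}{\j*1440/7}
    \pgfmathsetmacro{\b}{(\j+1)*1440/7}
    \draw[thick] (\a:1) -- (\b:1);
    \draw[blue,dashed] (\a+180:1) -- (\b+180:1);
    \node at (\a:1.15) {$y_\j$};
    \node[blue] at (\a+180:1.15) {$x_\j$};
  }
\end{tikzpicture}
\caption{The model drawing of two cycles of length $N=7$. The edge
$y_jy_{j+1}$ crosses every dashed edge except $x_jx_{j+1}$.}
\label{fig:star}
\end{figure}

\begin{theorem}\label{thm:hard}
Fix $\eps>0$. Given a connected planar graph $G$ of maximum degree~$6$ and
treewidth at most~$3$, and an integer $k$, it is \ER-hard to distinguish the
case $\mcr(G)\ge k$ from the case $\mcr(G)\le k-|E(G)|^{2-\eps}$.
\end{theorem}

\begin{proof}
Let $\A$ be a simple arrangement of $n$ pseudolines, and let
$m\le7\binom n3$ be the number of its demands. Set $N=6n+7$. Indices of
vertices on cycles are taken modulo~$N$. The construction depends on an
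integer $r\ge16$ that we choose at the end.

The \emph{gadget} of a demand consists of a cycle $x_0x_1\dots x_{N-1}$,
called its \emph{rim}, a further vertex $z$, called its \emph{hub}, and three
triangles. For each of the three pseudolines $i$ of the demand, we add the
edges of the triangle
\[
  z\,x_{6i+1}\,x_{6i+4}\ \text{ if the sign of $i$ is $+$,}\qquad
  z\,x_{6i}\,x_{6i+3}\ \text{ if the sign of $i$ is $-$.}
\]
The two rim vertices of a triangle are its \emph{anchors}. A gadget has $N+9$
edges, which are partitioned into four odd cycles. Set $h=m(N+9)$.

Write down the list of all demands $r$ times in a row, and take one gadget for
each of the $rm$ entries. For odd $c<rm$, identify the vertices $x_0$ and
$x_2$ of the $c$-th gadget with the vertices of the same names in the next
gadget. For even $c<rm$, do so with $x_3$ and~$x_5$. Call the resulting graph
$H$. It is the edge-disjoint union of $r$ \emph{sections}, each consisting of
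$m$ consecutive gadgets, one for every demand. Each section has $h$ edges.

Next, add $t=rh^2$ new cycles $C_1,\dots,C_t$ of length $N$, which we call
\emph{stars}. In each star we name the vertices $y_0,\dots,y_{N-1}$ and write
$e_j=y_jy_{j+1}$. Finally, we make $t$ \emph{merges}, whose only purpose is to
connect the graph. For $a<t$, identify the vertices $y_0$ of $C_a$ and
$C_{a+1}$ if $a$ is odd, and their vertices $y_1$ if $a$ is even. Also
identify $y_2$ of $C_1$ with $x_1$ of the first gadget. This yields the
graph~$G$.

\begin{claim}\label{cl:graph}
The graph $G$ is connected and planar, and it has maximum degree~$6$ and
treewidth at most~$3$.
\end{claim}

\begin{subproof}
Connectivity is clear. Hubs have degree~$6$. Anchors and identified vertices
have degree~$4$, and all other vertices have degree~$2$.

Add the edges $x_0x_2$ and $x_3x_5$ to a gadget. Without the hub, the result
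is a cycle with five non-crossing chords. It is outerplanar and has treewidth
$2$, so with the hub the treewidth is at most~$3$. All six anchors lie on one
inner face, so the hub can be added without violating planarity. Now $G$ is a
subgraph of a graph obtained from these augmented gadgets and the stars by
successively gluing a new piece along an edge or at a vertex. Such gluings
preserve planarity and the bound on the treewidth.
\end{subproof}

In any drawing, a star has at most $N(N-3)/2$ crossings with itself. Each of
its edges crosses at most $N-1$ edges of any other star and at most $N+5$
edges of any gadget. So at most
\[
  K=t\,\frac{N(N-3)}2+\binom t2N(N-1)+t\,rm\,N(N+5)
\]
crossings involve an edge of a star. We set $k=K-4t$.

\begin{claim}\label{cl:yes}
If $\A$ is stretchable, then $\mcr(G)\ge k$.
\end{claim}

\begin{subproof}
We start from the \emph{model} in Fig.~\ref{fig:star}. It places $y_j$ on a
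circle at angle $j(\pi+\pi/N)$ and $x_j$ opposite to~$y_j$. The
counterclockwise order of the points $y_j$ is
\begin{equation}\label{eq:order}
  y_0,\,y_2,\,\dots,\,y_{N-1},\,y_1,\,y_3,\,\dots,\,y_{N-2}.
\end{equation}
Call the side of $e_j$ that contains the counterclockwise arc from $y_j$ to
$y_{j+1}$ \emph{positive}. With respect to~$e_j$,
\begin{align}
  x_{j+s}\ &\text{is on the positive side if and only if $s$ is odd}
     &&(1\le s\le N),\label{eq:x}\\
  y_{j+s}\ &\text{is on the positive side if and only if $s$ is even}
     &&(2\le s\le N-1).\label{eq:y}
\end{align}
Indeed, by rotational symmetry we may take $j=0$. The positive arc is then
$(0,\pi+\pi/N)$. The point $x_s$ has angle $s\pi/N$ for odd $s$ and
$\pi+s\pi/N$ for even $s$, and for $y_s$ it is the other way round. The
statements \eqref{eq:x} and \eqref{eq:y} depend only on the cyclic order of
the $2N$ points.

Let $\ell_1,\dots,\ell_n$ be an arrangement of lines isomorphic to $\A$, and
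take a disk whose interior meets all its faces and contains all its vertices.
After a reflection if necessary, the lines meet the boundary circle in the
counterclockwise order $p_1,\dots,p_n,q_1,\dots,q_n$. Place each hub inside
the disk, in a face whose sign vector agrees with its demand.

Choose $2N$ disjoint arcs $X_j$ and $Y_j$ of the circle in the cyclic order of
the points $x_j$ and $y_j$ of the model. By~\eqref{eq:order}, we can do this
so that $Y_{6i},Y_{6i+2},Y_{6i+4}$ are arbitrarily close to $p_i$ and
$Y_{6i+1},Y_{6i+3}$ are arbitrarily close to $q_i$, for every~$i$. We take
them so close that every chord from one of the former arcs to one of the
latter splits the hubs as $\ell_i$ does. Place the vertices $x_j$ of all rims
on~$X_j$. Place the vertices $y_j$ of $C_1,\dots,C_t$ on $Y_j$, in this
counterclockwise order. For the moment we do not perform the merges.

All vertices lie in the disk, and all edges of stars are chords. Hence an edge
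of a star crosses an independent edge exactly if it has the ends of that edge
on different sides. We count the edges crossed by an edge $e_j$ of a
star~$C_a$.
\begin{itemize}
\item By \eqref{eq:y}, it crosses $N-3$ edges of~$C_a$.
\item Let $b>a$. The vertex $y_j$ of $C_b$ is on the positive side of $e_j$,
  and the vertex $y_{j+1}$ of $C_b$ is on the negative side. By \eqref{eq:y},
  $e_j$ crosses $N-1$ edges of~$C_b$.
\item By \eqref{eq:x}, it crosses all edges of a rim except $x_jx_{j+1}$.
\item Consider a triangle for pseudoline $i$ with anchors $x_{u-1}$ and
  $x_{u+2}$. Here $u=6i+2$ for the sign $+$, and $u=6i+1$ for the sign~$-$. If
  $j\notin\{u-1,u,u+1\}$, then the anchors lie on different sides of $e_j$
  by~\eqref{eq:x}. Otherwise $6i\le j\le6i+3$. Both anchors are then on the
  negative side of $e_j$ if $j=u$, and on the positive side if $j=u\pm1$. As
  far as hubs are concerned, the positive side of $e_j$ is the positive side
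  of $\ell_i$ for even $j$ and the negative side of $\ell_i$ for odd~$j$. For
  either sign, the hub is therefore on the positive side of $e_u$ and on the
  negative side of $e_{u\pm1}$, that is, opposite to the anchors. In all
  cases, $e_j$ crosses two edges of the triangle.
\end{itemize}
So exactly $K$ crossings involve an edge of a star.

The arc $X_1$ immediately precedes $Y_2$. If we put $x_1$ of the first gadget
last on $X_1$, then every merge identifies two vertices of degree~$2$ that are
consecutive on the circle. We move one of them onto the other, in the last
case $x_1$ onto~$y_2$. Among the crossings that we counted, this destroys only
those between an edge at one of the two vertices and an edge at the other, so
at most four. Finally, a small perturbation of the hubs removes collinear
triples and keeps all crossings. At least $K-4t=k$ crossings remain.
\end{subproof}

\begin{claim}\label{cl:no}
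If a drawing of $G$ has more than $k-rt/4$ crossings, then the supporting
lines of some $n$ of its edges form an arrangement isomorphic to~$\A$.
\end{claim}

\begin{subproof}
Call a pair of a star and a section \emph{tight} if every edge of the star is
tight for every rim and every triangle of the section. Each pair that is not
tight lowers the bound $K$ by at least one. The number of crossings within $H$
is at most $(rh)^2/2=rt/2$. If none of the $rt$ pairs were tight, the drawing
would have at most
\[
  K-rt+rt/2=k+4t-rt/2\le k-rt/4
\]
crossings, since $r\ge16$. So there is a tight pair. Let $C$ be its star. From
now on we consider only the gadgets of its section.

Lemma~\ref{lem:align} gives an isomorphism $\varphi_R$ from $C$ to each
rim~$R$. Let $R$ and $R'$ be consecutive rims, and let $x$ be one of their two
common vertices. Then $x$ lies in the angle of $C$ at $y=\varphi_R^{-1}(x)$.
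This angle contains only one vertex of $R'$, so $\varphi_{R'}(y)=x$ as well.
An isomorphism between odd cycles is determined by the images of two vertices,
and the common vertices have the same names in $R$ and~$R'$. Hence we can
rename the vertices of $C$ so that $\varphi_R(y_j)=x_j$ for all $j$ and all
rims~$R$.

Let $\ell_i$ be the supporting line of the edge $e_{6i+2}$ of~$C$. Define its
positive side as the side that contains the two adjacent edges of~$C$. By
Lemma~\ref{lem:align}(a), the vertices $x_{6i+2}$ and $x_{6i+3}$ of every rim
lie on the positive side. All other edges of the rim are crossed by
$e_{6i+2}$. Hence $x_{6i+1}$ and $x_{6i+4}$ lie on the negative side, and
$x_{6i}$ lies on the positive side.

Now consider a triangle for pseudoline~$i$. Both of its anchors lie on the
negative side of $\ell_i$ if its sign is $+$, and on the positive side if its
sign is~$-$. As $e_{6i+2}$ crosses two edges of the triangle, the hub lies on
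the other side, which is the one that the demand prescribes. Thus the hubs
witness that $\ell_1,\dots,\ell_n$ meet all demands, and Lemma~\ref{lem:count}
applies.
\end{subproof}

By Claims~\ref{cl:yes} and~\ref{cl:no}, we have $\mcr(G)\ge k$ if $\A$ is
stretchable, and $\mcr(G)\le k-rt/4$ otherwise. Choose
$r=(4hN)^{\lceil2/\eps\rceil}$. Then $G$ and $k$ can be computed in polynomial
time. Since $r\le|E(G)|=rh+tN\le2tN$, we obtain
\[
  \frac{rt}4=\frac{t^2}{4h^2}\ge\frac{|E(G)|^2}{(4hN)^2}
  \ge\frac{|E(G)|^2}{r^{\eps}}\ge|E(G)|^{2-\eps}.\qedhere
\]
\end{proof}

Membership in \ER{} is routine. We spell out the sentence because
Section~\ref{sec:approx} needs it as well.

\begin{lemma}\label{lem:member}
Given a graph $G$ and an integer $k$, one can construct in polynomial time an
existential sentence over the reals that is true if and only if
$\mcr(G)\ge k$.
\end{lemma}

\begin{proof}
We may assume that $0\le k\le|E(G)|^2$. Use two coordinate variables for each
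vertex. Let $\chi(a,b,c)$ be the determinant of the vectors $b-a$ and $c-a$,
and require $\chi(a,b,c)\ne0$ for all triples of distinct vertices. For each
pair of independent edges $ab$ and $cd$, add a variable $w$ and the condition
\[
  w=0\ \vee\ \bigl(w=1\ \wedge\ \chi(a,b,c)\,\chi(a,b,d)<0\ \wedge\
  \chi(c,d,a)\,\chi(c,d,b)<0\bigr).
\]
The two inequalities say that the edges cross. Finally, require that the
variables $w$ sum to at least~$k$.
\end{proof}

\begin{corollary}\label{cor:complete}
The problem ``$\mcr(G)\ge k$?'' is \ER-complete. It remains so for connected
planar graphs of maximum degree~$6$ and treewidth at most~$3$.
\end{corollary}

\section{Approximability for Planar Graphs of Bounded Degree}
\label{sec:approx}

In this section we complement Theorem~\ref{thm:hard} with an algorithm. After
deleting few edges, a planar graph of bounded degree consists of many copies
of one graph of constant size. This graph is our kernel. As
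in~\cite{chaplick}, we solve the kernel with the following result.

\begin{theorem}[Renegar~\cite{renegar}]\label{thm:renegar}
An existential sentence over the reals of length $L$, with $v$ variables and
$P$ polynomials of degree at most $D$, can be decided in time
$L^{O(1)}(PD)^{O(v)}$.
\end{theorem}

Together with Lemma~\ref{lem:member}, this lets us compute $\mcr(Q)$ for any
graph~$Q$. Small perturbations of a drawing keep its crossings, so some
optimal drawing has integer coordinates, and we find one by searching larger
and larger grids. The time for this is bounded by a computable function of the
size of~$Q$.

\begin{theorem}\label{thm:approx}
Given $\eps>0$ and a planar graph $G$ with $\nu$ vertices, $\mu$ edges, and
maximum degree~$\Delta$, one can compute a drawing of $G$ with at least
$\mcr(G)-\eps\mu^2$ crossings in time $f(\eps,\Delta)+\nu^{O(1)}$, for a
computable function~$f$.
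\end{theorem}

\begin{proof}
We may ignore isolated vertices, so $\nu\le2\mu$. Set $\delta=\eps/3$. Lipton
and Tarjan~\cite{lt} showed that, for any $c$, one can find in polynomial time
$O(\nu/\sqrt c)$ vertices whose removal leaves components with at most $c$
vertices. For a suitable $c$ depending only on $\Delta$ and $\delta$, at most
$\delta\mu$ edges are incident to these vertices. Delete these edges.

Each remaining component has at most $3c$ edges. Let $\tau$ be the number of
isomorphism types of graphs with at most $c$ vertices, and set
$s=\lfloor\delta\mu/(3c\tau)\rfloor$. If $s=0$, then $\mu$ is bounded in terms
of $\eps$ and $\Delta$, and we solve the instance exactly. Otherwise, delete
fewer than $s$ components of each type so that the number of components of
each type is a multiple of~$s$. This removes at most $3c\tau s\le\delta\mu$
further edges. What remains is the disjoint union $sQ$ of $s$ copies of a
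graph $Q$ with at most $\mu/s\le6c\tau/\delta$ edges. Every deleted edge takes
part in at most $\mu$ crossings, so
\[
  \mcr(G)\le\mcr(sQ)+2\delta\mu^2 .
\]

Consider an optimal drawing of~$sQ$. Call a crossing \emph{internal} if both
edges belong to copies of the same component of~$Q$. There are at most
$3cs\mu\le\delta\mu^2$ internal crossings. For each component of $Q$, pick one
of its $s$ copies uniformly and independently at random. This gives a drawing
of $Q$ that contains each non-internal crossing with probability $1/s^2$.
Hence $\mcr(sQ)\le s^2\,\mcr(Q)+\delta\mu^2$, and therefore
\[
  s^2\,\mcr(Q)\ge\mcr(G)-\eps\mu^2 .
\]

Compute an optimal drawing of $Q$, together with small disks around its
vertices within which they can move without losing a crossing. Place the $s$
copies of each vertex in its disk and the other vertices of $G$ anywhere,
avoiding collinear triples. Every crossing of $Q$ yields $s^2$ crossings
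of~$G$.
\end{proof}

A random drawing on a circle shows that $\mcr(G)\ge\mu(\mu-2\Delta+1)/6$,
which is at least $\mu^2/12$ for $\mu\ge4\Delta$. So Theorem~\ref{thm:approx}
also gives an approximation scheme in the usual multiplicative sense. For
general graphs, no such scheme exists unless $\mathrm{P}=\NP$~\cite{chimani}.

\section{Coordinates of Optimal Drawings}
\label{sec:grid}

Goodman, Pollack, and Sturmfels~\cite{gps} constructed point sets in general
position whose order types need doubly exponential integer coordinates. In
dual form, their result states that, for infinitely many $n$, there is a
simple arrangement $\A_n$ of $n$ lines with the following property. Whenever
lines with integer equations form an arrangement isomorphic to $\A_n$, some
coefficient has absolute value $2^{2^{\Omega(n)}}$.
Bienstock~\cite{bienstock} transferred such bounds to drawings with few
crossings. Our reduction transfers them to drawings with many crossings.

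\begin{theorem}\label{thm:grid}
For infinitely many $\nu$, there is a connected planar graph $G$ with $\nu$
vertices, maximum degree~$6$, and treewidth at most~$3$ such that every
drawing of $G$ with $\mcr(G)$ crossings and integer coordinates has a
coordinate of absolute value $2^{2^{\Omega(\nu^{1/9})}}$.
\end{theorem}

\begin{proof}
Apply the construction from the proof of Theorem~\ref{thm:hard} to $\A_n$,
with $r=16$. Then $h\in O(n^4)$, $t\in O(n^8)$, and $\nu\in O(n^9)$. By
Claim~\ref{cl:yes}, an optimal drawing has at least $k$ crossings. By
Claim~\ref{cl:no}, the supporting lines of some $n$ of its edges form an
arrangement isomorphic to~$\A_n$. If all coordinates are integers of absolute
value at most $M$, then these lines have integer equations whose coefficients
are at most $2M^2$ in absolute value. Hence $M\ge2^{2^{\Omega(n)}}$.
\end{proof}

\section{Conclusion and Open Problems}

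Maximizing the number of crossings in a straight-line drawing is \ER-complete,
just like minimizing it, and it stays so for planar graphs of bounded degree
and treewidth (Corollary~\ref{cor:complete}). For planar graphs of bounded
degree, Theorems~\ref{thm:hard} and~\ref{thm:approx} place the limit of
efficient approximation between the additive errors $|E(G)|^{2-\eps}$ and
$\eps|E(G)|^2$.

Our reduction depends on odd cycles and says nothing about bipartite graphs.
Chimani et al.~\cite{chimani} ask whether every bipartite graph has an optimal
drawing in convex position in which a line separates the two color classes. If
so, the bipartite case is in~\NP.

A hub needs three triangles because a demand involves three half-planes. This
is the reason for both the degree~$6$ and the treewidth~$3$. Is the problem
\ER-hard for cubic graphs, or for outerplanar graphs? Finally, does
Theorem~\ref{thm:approx} extend to planar graphs of unbounded degree?

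\end{document}
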